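# The singular Gersten conjecture in dimension one: a proof for F-finite rings of positive characteristic, and counterexamples in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morrow conjectured that the $K$-groups of a one-dimensional complete Noetherian local ring are detected on its punctured spectrum and its Artinian quotients. This was known for generically reduced rings containing a field. We prove a stronger, uniform statement for every such ring in which a prime $p$ is nilpotent and whose residue field has finite $p$-degree. We also prove it for all plane curve singularities over a field of characteristic zero, reduced or not. We then show that the general conjecture is false. It fails for $K_2$ of a non-reduced space curve over $\mathbb Q$, and for $K_2$ of a reduced hypersurface of mixed characteristic.

## 1. Introduction

Let $(A,\mathfrak m,k)$ be a one-dimensional complete Noetherian local ring. Put $Q=\prod_{\mathfrak p}A_{\mathfrak p}$, where $\mathfrak p$ runs over the minimal primes. Thus $Q=A[1/t]$ for any parameter $t\in\mathfrak m$.

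**Conjecture** (Morrow [M1, Conjecture 1]). For all $n\ge0$, the map
$$K_n(A)\longrightarrow \varprojlim_r K_n(A/\mathfrak m^r)\oplus K_n(Q)$$
is injective.

Morrow also considers a weak form, in which the inverse limit is replaced by $K_n^{\rm top}(A)=\pi_n\operatorname{holim}_rK(A/\mathfrak m^r)$.

### Previous results

* The main theorem of [M1] proves the conjecture for reduced $\mathbb Q$-algebras, building on Krishna's work on $K_2$ [Kr]. That paper also treats their tensor products with graded Artinian $\mathbb Q$-algebras.
* Morrow [M2] proved it for reduced rings containing any field, with a single quotient $A/\mathfrak m^r$ in place of the limit. He also treated $n=2$ and odd $n$ for reduced finite flat $\mathbb Z_p$-algebras. He wrote that he suspected the equal characteristic hypothesis to be unnecessary.
* Krishna and Morrow [KM, §2.1] extended the equal characteristic theorem to generically reduced rings.

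To my knowledge these are the best previous results. All of them require $Q$ to be a product of fields, or $A$ to be a constant thickening of a reduced $\mathbb Q$-algebra.

### New results

Consider the following property of $A$.

> **(P)** For all $n\geq0$ and $r\ge1$ there is $s\ge r$ such that every element of $K_n(A,\mathfrak m^s)$ that vanishes in $K_n(Q)$ vanishes in $K_n(A,\mathfrak m^r)$.

Equivalently, $\{K_n(A,\mathfrak m^r)\}_r\to K_n(Q)$ is a monomorphism of pro-abelian groups. Taking $r=1$, we see that (P) implies
$$K_n(A)\hookrightarrow K_n(A/\mathfrak m^s)\oplus K_n(Q)\qquad\text{for } s\gg0. \tag{1}$$
In particular, (P) implies the conjecture.

**Theorem A.** *Suppose that a prime $p$ is nilpotent in $A$ and that $[k:k^p]<\infty$. Then $A$ satisfies* (P).

There is no condition on the nilradical, and $A$ need not be Cohen–Macaulay or contain a field.

**Theorem B.** *Suppose that $\mathbb Q\subset A$ and that, for each minimal prime $\mathfrak p$, the ideal $\mathfrak pA_{\mathfrak p}$ is principal or has square zero. Then $A$ satisfies* (P). *In particular this holds if $\mathbb Q\subset A$ and $A$ has embedding dimension at most $2$.*

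The bound $2$ is optimal, and Theorem A has no analogue in characteristic zero.

**Theorem C.** *Let $\mathcal O$ be a complete discrete valuation ring of characteristic zero whose residue characteristic is $0$ or at least $11$. There is a finite free local $\mathcal O$-algebra $A$, with $A_{\rm red}=\mathcal O$ and of embedding dimension at most $3$, for which the conjecture fails with $n=2$. For $\mathcal O=k[[t]]$, the ring $A$ is a completed local ring of a curve in $\mathbb A^3_k$ defined over $\mathbb Q$.*

In mixed characteristic, even the weak form fails for reduced rings.

**Theorem D.** *Let $k$ be a perfect field of characteristic $p>0$ that is not algebraic over $\mathbb F_p$. For $r\gg0$ and $A=W(k)[x]/(x^2-p^rx)$, the map $K_2(A)\to K_2^{\rm top}(A)\oplus K_2(Q)$ is not injective.*

For an excellent henselian one-dimensional local ring, the $K$-groups inject into those of the completion [M1, Prop. 2.5]. So (1) also holds for such a ring whenever its completion is covered by Theorem A or B. Theorem A also makes the adelic description of $H^*_{\rm Nis}(X,\mathcal K_n)$ in [M1, Thm. 6.5] unconditional for every curve $X$, reduced or not, over a field of characteristic $p$ with finite $p$-degree.

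In positive characteristic, I do not settle the remaining cases with $[k:k^p]=\infty$.

**Conventions.** Rings are commutative and $K$-theory is non-connective. For a functor $E$ to spectra, $E(S,J)$ is the fibre of $E(S)\to E(S/J)$. Kähler differentials are absolute and are not completed.

## 2. The operator $R-F$ is strict

In §§2–3, $A$ is as in Theorem A and $t$ is a parameter. Write $\tau=[t]$ for its Teichmüller lift to the $p$-typical Witt ring $W_m(A)$. Let $R,F\colon W_m(A)\to W_{m-1}(A)$ be restriction and Frobenius, so that $R\tau=\tau$ and $F\tau=\tau^p$.

The ring $A/p$ is finite over its subring of $p$-th powers. Hence the following hold ([LZ, Appendix], [DM, §2]).

* $W_m(A)$ is Noetherian, $R$ is surjective, and $F$ is finite.
* The chains of ideals $\tau^rW_m(A)$ and $W_m(t^rA)$ are cofinal in each other. So $W_m(A)$ is $\tau$-adically complete.
* $W_m(A)[1/\tau]=W_m(Q)$.

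The ring $W_m(Q)$ is Noetherian. Since $p$ is nilpotent, it is a nilpotent extension of $Q$. It is therefore Artinian.

A *lattice* in a finite $W_m(Q)$-module $M$ is a finite $W_m(A)$-submodule $\Lambda$ with $\Lambda[1/\tau]=M$. Lattices are $\tau$-adically complete. We topologize $M$ by the subgroups $\tau^r\Lambda$. The topology does not depend on $\Lambda$.

A continuous additive map $\phi$ between such modules is *strict* if it is open onto its image. Equivalently, whenever $\phi(x_i)\to0$, there are $x_i'\to0$ with $\phi(x'_i)=\phi(x_i)$.

A lattice induces a lattice in every submodule and every quotient, so linear maps are continuous and strict. Restriction of scalars along $R$ or $F$ preserves finiteness, lattices and the topology. Thus maps that are semilinear for $R$, or for $F$, are also continuous and strict. The key point is that the difference of two such maps is strict.

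**Lemma 1.** *Let $M$ be a finite $W_m(Q)$-module and $M'$ a finite $W_{m-1}(Q)$-module. Let $R,F\colon M\to M'$ be additive maps satisfying $R(ax)=R(a)R(x)$ and $F(ax)=F(a)F(x)$. Then $R-F$ is strict.*

*Proof.* We use induction on the length of $M'$.

Suppose first that $R$ is surjective. Choose a lattice $\Lambda\subset M$. Then $\Lambda'=R(\Lambda)$ is a lattice, and $F(\Lambda)\subset\tau^{-c}\Lambda'$ for some $c\ge0$. For $r>c$ we have
$$F(\tau^r\Lambda)\subset\tau^{pr-c}\Lambda'\subset\tau^{r+1}\Lambda'.$$
So for all $r>c$, the map $R-F$ sends $\tau^r\Lambda$ into $\tau^r\Lambda'$, and onto $\tau^r\Lambda'/\tau^{r+1}\Lambda'$. By completeness, $(R-F)(\tau^r\Lambda)=\tau^r\Lambda'$. Hence $R-F$ is open.

Now suppose that $R$ is not surjective. Put
$$M_1'=R(M),\qquad M_1=F^{-1}(M_1').$$
These are submodules, and both $R$ and $F$ carry $M_1$ into $M_1'$. By induction, $R-F\colon M_1\to M_1'$ is strict.

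Let $x_i\in M$ satisfy $(R-F)x_i\to0$. Since $Rx_i\in M_1'$, we have $Fx_i\to0$ in $M'/M_1'$. The semilinear map $F\colon M\to M'/M_1'$ is strict and has kernel $M_1$. So there are $y_i\to0$ with $x_i-y_i\in M_1$. Then $(R-F)(x_i-y_i)\to0$ in $M_1'$. Hence there are $z_i\to0$ in $M_1$ with $(R-F)z_i=(R-F)(x_i-y_i)$. The sequence $x_i'=y_i+z_i$ has the required properties. ∎

## 3. Proof of Theorem A

Let $TR^m$ be the $C_{p^{m-1}}$-fixed points of topological Hochschild homology. For $m\geq 2$, let $TC^m$ be the fibre of $R-F\colon TR^m\to TR^{m-1}$. The groups $TR^m_q(S)$ are $W_m(S)$-modules, and $R$ and $F$ are semilinear as in Lemma 1.

We use the following known results.

**(T1)** $TR^m_q(A)$ is a finite $W_m(A)$-module, and
$$\{TR_q^m(A)/\tau^r\}_r\longrightarrow\{TR^m_q(A/t^r)\}_r$$
is an isomorphism. These are the finite generation and continuity theorems of Dundas and Morrow [DM], which hold integrally because $p$ is nilpotent.

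**(T2)** $TR^m_q(Q)=TR^m_q(A)[1/\tau]$. This standard fact follows from the case $m=1$, using the fibre sequences $THH_{hC_{p^{m-1}}}\to TR^m\to TR^{m-1}$ and the homotopy orbit spectral sequence; see [GH1], [DM].

**(T3)** (Geisser–Hesselholt [GH3, Thms. A, B, D].) Consider rings in which $p$ is nilpotent. The cyclotomic trace $K\to\{TC^m\}_m$ induces isomorphisms of pro-abelian groups on the relative groups of a nilpotent ideal. It does the same on the birelative groups of a ring map that carries an ideal isomorphically onto an ideal. Each relative $K$-group of a nilpotent ideal is killed by a power of $p$.

### Property (P) for $TC^m$

**Proposition 2.** *For fixed $m$ and $q$, the map $\{TC^m_q(A,t^r)\}_r\to TC^m_q(Q)$ is a pro-monomorphism.*

*Proof.* Put $N=TR^m_q(A)$. By (T1) in degrees $q$ and $q+1$, the map $\{TR^m_q(A,t^r)\}_r\to N$ is a pro-monomorphism with image $\{\tau^rN\}_r$. Since $N$ is Noetherian, $\tau^rN$ has no $\tau$-torsion for large $r$. By (T2) we obtain, for all $m$ and $q$:

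(a) $\{TR^m_q(A,t^r)\}_r\to TR^m_q(Q)$ is a pro-monomorphism.

(b) The images of the groups $TR^m_q(A,t^r)$ form a basis of neighbourhoods of $0$ in $TR^m_q(Q)$.

Write $U(r)=TR^m_{q+1}(A,t^r)$ and $U'(r)=TR^{m-1}_{q+1}(A,t^r)$. Write $M=TR^m_{q+1}(Q)$ and $M'=TR^{m-1}_{q+1}(Q)$. There are exact sequences
$$U(r)\xrightarrow{R-F}U'(r)\xrightarrow{\ \partial\ }TC^m_q(A,t^r)\longrightarrow TR^m_q(A,t^r),$$
which map to the corresponding sequence for $Q$.

Given $r$, choose successively $r\le r_1\le r_2\le s$ with the following properties.

1. An element of $U'(r_1)$ that vanishes in $M'$ vanishes in $U'(r)$. This is possible by (a).
2. Inside $M'$, we have $\operatorname{im}U'(r_2)\cap(R-F)M\subset(R-F)(\operatorname{im}U(r_1))$. This is possible by (b) and Lemma 1.
3. An element of $TR^m_q(A,t^s)$ that vanishes in $TR^m_q(Q)$ vanishes in $TR_q^m(A,t^{r_2})$. This is possible by (a).

Let $\xi\in TC^m_q(A,t^s)$ vanish in $TC^m_q(Q)$. By 3, its image at level $r_2$ is $\partial y$ for some $y\in U'(r_2)$. The image of $y$ in $M'$ is killed by $\partial$, so it lies in $(R-F)M$. By 2, there is $x\in U(r_1)$ such that $y-(R-F)x\in U'(r_1)$ vanishes in $M'$. By 1, it vanishes in $U'(r)$. At level $r$ we therefore have $\xi=\partial(R-F)x=0$. ∎

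### The regular case

The next lemma is a consequence of known results on the de Rham–Witt complex.

**Lemma 3.** *Let $B=\kappa[[u]]$, where $\kappa$ is a field of characteristic $p$ with $[\kappa:\kappa^p]<\infty$. Then $K_q(B,u)\to\{TC^m_q(B,u)\}_m$ is a pro-epimorphism for $q\ge1$.*

*Proof.* For a regular $\mathbb F_p$-algebra $S$, Hesselholt's theorem [H, Thm. B] gives $\{W_m\Omega^q_S\}_m\cong\{TR^m_q(S)\}_m$, compatibly with $F$. The map $B\to\kappa$ splits. Hence $\{TR^m_q(B,u)\}_m\cong\{E^q_m\}_m$, where
$$E^q_m=\ker(W_m\Omega^q_B\to W_m\Omega^q_\kappa).$$
This is a finite $W_m(B)$-module [LZ], so it is $[u]$-adically complete.

We claim that $R-F\colon E^q_m\to E^q_{m-1}$ is surjective for every $q$. The kernel $E^*_{m-1}$ is the differential graded ideal generated by $W_{m-1}(uB)$ [GH2, §2]. It is therefore additively generated by elements $y=\omega V^j[b]$ and $y=\omega\,dV^j[b]$ with $b\in uB$.

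Lift $\omega$ compatibly to all levels. This gives $R$-compatible elements $y_l\in E^q_l$ with $y_{m-1}=y$. For $i\ge j$,
$$F^iV^j[b]=p^j[b]^{p^{i-j}},\qquad F^idV^j[b]=[b]^{p^{i-j}-1}d[b].$$
So $x=\sum_{i\ge0}F^iy_{m+i}$ converges in $E^q_m$, and $(R-F)x=y$. This proves the claim.

It follows that $\{TC^m_q(B,u)\}_m\cong\{\ker(R-F\mid E^q_m)\}_m$.

Now $R$ carries $\ker(R-F\mid W_m\Omega^q_B)$ into the subgroup generated by the forms $d\log[b_1]\cdots d\log[b_q]$ with $b_i\in B^\times$ (Illusie; see [M4, Thm. 1.2 and §4.1]). These forms are the traces of symbols [GH1]. Thus $K_q(B)\to\{\ker(R-F\mid W_m\Omega^q_B)\}_m$ is a pro-epimorphism. Passing to the relative direct summands proves the lemma. ∎

### End of the proof

Let $\Phi^m$ be the fibre of $K\to TC^m$. Let $B$ be the normalization of $A_{\rm red}$, and let $\mathfrak n$ be its Jacobson radical. The ring $B$ is finite over $A$ and is a finite product of rings as in Lemma 3. Choose an ideal $\mathfrak c$ of $B$ that is contained in $A_{\rm red}$ and has radical $\mathfrak n$.

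Fix $n$ and $r$. By (T3), every arrow in
$$(A,t^r)\to(A_{\rm red},\mathfrak mA_{\rm red})\leftarrow(A_{\rm red},\mathfrak c)\to(B,\mathfrak c)\to(B,\mathfrak n)$$
induces an isomorphism on $\{\Phi^m_n\}_m$. The third arrow uses the birelative statement, and the others use the statement for nilpotent ideals. Hence the natural map
$$\{\Phi^m_n(A,t^r)\}_m\longrightarrow\{\Phi^m_n(B,\mathfrak n)\}_m$$
is an isomorphism.

By Lemma 3 in degree $n+1$, the map $\{\Phi_n^m(B,\mathfrak n)\}_m\to K_n(B,\mathfrak n)$ is a pro-monomorphism. The map $K_n(B,\mathfrak n)\to K_n(B)$ is split injective. The map $K_n(B)\to K_n(Q_{\rm red})$ is injective by Quillen's theorem on power series rings [Q, §7, Thm. 5.13]. Consequently the composite
$$\{\Phi^m_n(A,t^r)\}_m\longrightarrow K_n(A,t^r)\longrightarrow K_n(Q)$$
is a pro-monomorphism. We may therefore fix $m$ such that

$(*)$ every element of $\Phi^m_n(A,t^r)$ that vanishes in $K_n(Q)$ vanishes in $K_n(A,t^r)$.

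For this $m$, Proposition 2 gives $s\geq r$ such that the kernel of $TC^m_n(A,t^s)\to TC_n^m(Q)$ vanishes in $TC_n^m(A,t^r)$.

Let $\xi\in K_n(A,t^s)$ vanish in $K_n(Q)$. Its image in $K_n(A,t^r)$ has zero trace in $TC^m_n(A,t^r)$, so it lifts to $\Phi^m_n(A,t^r)$. By $(*)$, this image is zero. The powers of $tA$ and of $\mathfrak m$ are cofinal in each other, so (P) holds. ∎

## 4. Proof of Theorem B

As in [Kr] and [M2], we first use pro-excision to replace $A$ by a simpler ring.

Choose a coefficient field and a parameter, so that $A$ is finite over $k[[t]]$. Let $Q_i$ be the local factors of $Q$, with residue fields $L_i$. By Hensel's lemma, $L_i$ lifts to a $k((t))$-subalgebra of $Q_i$. The hypothesis then gives $Q_i=L_i\otimes_{\mathbb Q}G_i$, where $G_i$ is one of the graded algebras
$$\mathbb Q[z]/(z^e),\qquad \mathbb Q[z_1,\dots,z_d]/(z_1,\dots,z_d)^2.$$

Let $\mathcal O_i$ be the integral closure of $k[[t]]$ in $L_i$. It contains the image of $A$ in $L_i$. After dividing the variables $z$ by a large power of $t$, we may assume that $A\to Q$ factors through $C=\prod_i\mathcal O_i\otimes_{\mathbb Q}G_i$.

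The kernel and cokernel of $\phi\colon A\to C$ are killed by some $t^b$ with $b\geq1$, and $C$ has no $t$-torsion. So the ideal $J=t^bA\cap\phi^{-1}(t^{2b}C)$ maps isomorphically onto $t^{2b}C$. Ideals of Noetherian rings satisfy pro-excision [M3], which gives
$$\{K_n(A,J^r)\}_r\cong\{K_n(C,t^{2br})\}_r.$$
Since $J$ is $\mathfrak m$-primary, it suffices to prove (P) for $\mathcal O\otimes_{\mathbb Q}G$, where $\mathcal O=\kappa[[u]]$ and $G$ is as above.

Goodwillie's theorem [Go] and the Künneth formula for graded algebras ([Ka], [GRW]; it is used in the same way in [M1, §3.2]) give
$$K_n(S\otimes_{\mathbb Q}G)\cong K_n(S)\oplus\bigoplus_{i+j=n-1}HH_i(S)\otimes_{\mathbb Q}\widetilde{HC}_j(G) \tag{2}$$
for every $\mathbb Q$-algebra $S$. The isomorphism depends on choices made for $G$ alone and is natural in $S$.

The map $K_n(\mathcal O)\to K_n(\mathcal O[1/u])$ is injective by Quillen's theorem. The map $HH_i(\mathcal O)\to HH_i(\mathcal O[1/u])$ is injective because $HH_i(\mathcal O)=\Omega^i_{\mathcal O}$ is flat. By (2),
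$$K_n(\mathcal O\otimes G)\longrightarrow K_n(\mathcal O[1/u]\otimes G)$$
is injective.

The map $K_{n+1}(\mathcal O)\to\{K_{n+1}(\mathcal O/u^r)\}_r$ is a pro-epimorphism by [M2, Cor. 2.6]. So is $HH_i(\mathcal O)\to\{HH_i(\mathcal O/u^r)\}_r$, since the target is $\{\Omega^i_{\mathcal O/u^r}\}_r$ by the pro Hochschild–Kostant–Rosenberg theorem [M3]. By (2) in degree $n+1$, it follows that
$$\{K_n(\mathcal O\otimes G,u^r)\}_r\longrightarrow K_n(\mathcal O\otimes G)$$
is a pro-monomorphism. Composing the two displayed maps proves (P).

Finally, suppose that $A$ has embedding dimension at most $2$. Then $A$ is a quotient of $k[[x,y]]$, and each $A_{\mathfrak p}$ is a quotient of a discrete valuation ring. So $\mathfrak pA_{\mathfrak p}$ is principal. ∎

## 5. Proof of Theorem C

We build the differential equation $\gamma'=-\gamma$, which has no nonzero algebraic solution, into an Artinian algebra. The construction is modelled on Reiffen's use of polynomials that are not quasi-homogeneous to violate the Poincaré lemma [Re].

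Let $\pi$ be a uniformizer of $\mathcal O$, and let $L$ be its fraction field.

### A divisible differential

Choose $\theta\in\mathcal O$, transcendental over $\mathbb Q$, and $\varepsilon\in\mathcal O^\times$ as follows.

* If $\mathbb Q\subset\mathcal O$, put $\theta=\pi$ and $\varepsilon=\exp(-\pi)$.
* In mixed characteristic, take any transcendental $\theta\in\mathbb Z_p$ and put $\varepsilon=1$.

Let $\delta=d\varepsilon+\varepsilon\,d\theta\in\Omega^1_{\mathcal O}$. We claim that there are $\delta_j\in\Omega^1_{\mathcal O}$ with
$$\delta_0=\delta,\qquad \pi\delta_{j+1}=\delta_j\quad(j\ge0). \tag{3}$$

In the first case, $\delta$ comes from the kernel $D$ of the split surjection $\Omega^1_{\mathbb Q[[\pi]]}\to\mathbb Q[[\pi]]$ defined by $d/d\pi$. The quotient $\Omega^1_{\mathbb Q[[\pi]]}/\pi$ is spanned by $d\pi$, so $D=\pi D$. In the second case, $\delta$ comes from $D=\Omega^1_{\mathbb Z_p}$, and $D/pD=\Omega^1_{\mathbb F_p}=0$. In both cases the $\mathcal O$-span of the image of $D$ is $\pi$-divisible. This gives (3).

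### An Artinian algebra

In $P=L[x,y]$, put
$$f=x^7+\theta x^5y^2+x^2y^4+y^7.$$
Its partial derivatives are
$$f_x=7x^6+5\theta x^4y^2+2xy^4,\qquad f_y=2\theta x^5y+4x^2y^3+7y^6,\qquad f_\theta=x^5y^2.$$
Define
$$I=(f_x,\ f_y,\ f_\theta-f)+(x,y)^8,\qquad Q=P/I.$$
In $\Omega^1_Q$ we have $df=f\,d\theta$, and hence
$$d(\varepsilon f)=f\delta. \tag{4}$$

Inspection of the exponents shows the following.

$(\dagger)$ None of the six monomials occurring in $f_x$ or $f_y$ divides another. Each of them divides exactly one monomial of $f$, namely the one from which it was obtained by differentiation.

Define an $L$-linear form $\lambda\colon P\to L$ by
$$\lambda(x^7)=-5\theta-14,\qquad\lambda(x^5y^2)=7,\qquad\lambda(x^2y^4)=49,\qquad\lambda(y^7)=-2\theta-28,$$
and by $\lambda=0$ on all other monomials. Direct calculation gives
$$\lambda(xf_x)=\lambda(yf_y)=0,\qquad\lambda(f)=\lambda(f_\theta)=7.$$
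By $(\dagger)$, the only monomial multiples of the generators of $I$ that involve a monomial of $f$ are $xf_x$, $yf_y$ and $f_\theta-f$. Thus $\lambda(I)=0$, and $\lambda$ descends to $Q$.

**Lemma 4.** *If $v\in Q$ and $dv=0$ in $\Omega^1_Q$, then $\lambda(v)=0$.*

*Proof.* We have $\Omega^1_Q=\Omega^1_P/(I\Omega^1_P+dI)$, where $dI=\{dh:h\in I\}$. So $v$ has a representative $g\in P$ with $dg\in I\Omega^1_P$. Every derivation of $P$ then sends $g$ into $I$.

By $(\dagger)$, the coefficients of $x^6,x^4y^2,xy^4$ in any element of $I$ are proportional to those in $f_x$. Likewise, the coefficients of $x^5y,x^2y^3,y^6$ are proportional to those in $f_y$. Apply this to $g_x$ and $g_y$, and let $\gamma$ be the coefficient of $x^2y^4$ in $g$. We find that $g$ and $\gamma f$ have the same coefficients at all four monomials of $f$.

Let $\partial$ be any derivation of $L$, acting on $P$ through the coefficients. Since $\partial g\in I$,
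$$0=\lambda(\partial g)=\lambda(\partial(\gamma f))=7(\partial\gamma+\gamma\,\partial\theta). \tag{5}$$

If $\gamma$ were transcendental over $\mathbb Q(\theta)$, we could choose $\partial$ with $\partial\theta=0$ and $\partial\gamma=1$, contradicting (5). So $\gamma$ is algebraic over $\mathbb Q(\theta)$, say of degree $e$.

Suppose that $\gamma\neq0$, and choose $\partial$ extending $d/d\theta$. Then (5) gives $\partial\gamma/\gamma=-1$. Taking the trace from $\mathbb Q(\theta,\gamma)$ to $\mathbb Q(\theta)$, we see that the norm $\nu$ of $\gamma$ satisfies $\nu'/\nu=-e$. This is impossible, because the logarithmic derivative of a rational function vanishes at infinity.

Hence $\gamma=0$, and $\lambda(v)=7\gamma=0$. ∎

### The ring and the class

Let
$$A=\mathcal O[\pi x,\pi y]\subset Q,\qquad N=(\pi x,\pi y)A.$$
Then $A=\mathcal O\oplus N$ is finite and free over $\mathcal O$, with $N^8=0$ and $A[1/\pi]=Q$. It is local, with maximal ideal $(\pi,\pi x,\pi y)$. Moreover,
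$$\pi^7f\in N,\qquad\lambda(N)\subset\pi\mathcal O.$$

We use the theorem of Maazen and Stienstra [MaS, §3.12], which extends a theorem of Bloch. If $S\to S/J$ splits, $J^8=0$, and $8!$ is invertible in $S$, then there is a natural isomorphism
$$K_2(S,J)\cong\Omega^1_{S,J}/dJ,\qquad\text{where }\Omega^1_{S,J}=\ker(\Omega^1_S\to\Omega^1_{S/J}).$$
This applies to $A$, to $Q$ and to each $A/\pi^r$, with the ideals generated by $N$.

Let $\xi\in K_2(A,N)\subset K_2(A)$ correspond to
$$\omega=(\pi^7f)\,\delta_7\in\Omega^1_{A,N}.$$

* By (3), $\omega\in\pi^r\Omega^1_A$ for every $r$. So $\xi$ vanishes in every $K_2(A/\pi^r)$.
* By (4), the image of $\omega$ in $\Omega^1_Q$ is $d(\varepsilon f)$, and $\varepsilon f\in NQ$. So $\xi$ vanishes in $K_2(Q)$.
* Suppose that $\xi=0$. Then $\omega=dv$ for some $v\in N$, so $d(\varepsilon f-v)=0$ in $\Omega^1_Q$. Lemma 4 gives $7\varepsilon=\lambda(v)\in\pi\mathcal O$. This is impossible, since $7\varepsilon$ is a unit.

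Thus $\xi$ is a nonzero element of the kernel in the conjecture.

Finally, let $\mathcal O=k[[t]]$ and $\pi=t$. Define $Q_0$ over $\mathbb Q(t)$ by the same equations, and put $A_0=\mathbb Q[t,tx,ty]\subset Q_0$. By flatness, $A=A_0\otimes_{\mathbb Q[t]}k[[t]]$. This is the completed local ring at the origin of the curve $\operatorname{Spec}(A_0\otimes_{\mathbb Q}k)\subset\mathbb A^3_k$. ∎

## 6. Proof of Theorem D

Let $k_0\ne k$ be the algebraic closure of $\mathbb F_p$ in $k$. Put $B=W(k)$ and $B_0=W(k_0)$. For $r\ge1$, put
$$A_r=B[x]/(x^2-p^rx)\cong\{(a,b)\in B\times B:\ a\equiv b \bmod p^r\}.$$
This is a reduced complete local ring with normalization $B\times B$.

Coefficients $\mathbb Z_p$ denote $p$-completion of spectra. We use the theorem of Kratzer and Hiller [Hi] that the positive-degree $K$-groups of a perfect field of characteristic $p$ are uniquely $p$-divisible.

**Lemma 5.** *The map $K_3(B_0)\to K_3(B)/p^r$ is surjective for all $r$.*

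*Proof.* Put $L=B[1/p]$ and $L_0=B_0[1/p]$. Consider the localization sequence
$$K_3(k)\to K_3(B)\to K_3(L)\to K_2(k)\to0.$$
The last map is onto because symbols lift. The outer groups are uniquely $p$-divisible, so $K_3(B)/p^r\cong K_3(L)/p^r$. The same holds for $B_0$ and $L_0$.

Since $k$ is perfect, $\operatorname{cd}_pL\le1+\operatorname{cd}_pk\le2$ [S, II.4.3]. By Bloch–Kato [BK, Thm. 5.12], $K^M_3(L)/p\cong H^3(L,\mu_p^{\otimes3})=0$. Hence $K_3(L)/p^r=K_3^{\rm ind}(L)/p^r$, where $K_3^{\rm ind}=\operatorname{coker}(K_3^M\to K_3)$.

Let $E$ be the algebraic closure of $\mathbb Q$ in $L$. By the theorem of Levine and of Merkurjev–Suslin ([L], [MeS]), the map $K_3^{\rm ind}(E)/p^r\to K_3^{\rm ind}(L)/p^r$ is an isomorphism. Every finite extension of $\mathbb Q_p$ inside $L$ is unramified, with residue field contained in $k_0$. So $E\subset L_0$, and the lemma follows. ∎

**Lemma 6.** *Let $\mathcal C$ be the full subcategory of rings with objects $B_0,B,A_1,A_2,\dots$. There is a homomorphism*
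$$\ell_S\colon K_3^{\rm top}(S)\to S,$$
*natural in $S\in\mathcal C$, such that the image of $\ell_B$ contains $p^cB$ for some $c\geq 0$.*

*Proof.* For $S\in\mathcal C$, the map $K(S)\to K^{\rm top}(S)$ is an equivalence after $p$-completion [HM, Thm. C]. This gives a natural map $\rho_S\colon K^{\rm top}_3(S)\to K_3(S;\mathbb Z_p)$.

The map $\rho_B$ is surjective. Indeed, the fibre of $K^{\rm top}(B)\to K(k)$ is $\operatorname{holim}_sK(B/p^s,(p))$, which is already $p$-complete by the last assertion of (T3). Its $\pi_3$ surjects onto $K_3(B;\mathbb Z_p)$ because $K_3(k;\mathbb Z_p)=0$.

Call a natural transformation of functors from $\mathcal C$ to abelian groups a *uniform isogeny* if a single integer $a>0$ kills all its kernels and cokernels. Such a transformation $\phi$ yields a uniform isogeny in the opposite direction, namely $h\mapsto a\,\phi^{-1}(ah)$.

The transformation $K_3(S,(p);\mathbb Z_p)\to K_3(S;\mathbb Z_p)$ is a uniform isogeny. To see this, note that $S/p$ is one of the three rings $k_0$, $k$, $k[x]/(x^2)$. Their $p$-adic $K$-groups in degrees $3$ and $4$ have bounded exponent, by Kratzer–Hiller and (T3).

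Next we use the Beilinson fibre sequence in the form of [AMMN, Cor. B]. For rings $S$ henselian along $(p)$, there is a natural zigzag of quasi-isogenies between $K(S,(p);\mathbb Z_p)$ and $\Sigma HC(S,(p);\mathbb Z_p)$. Here $HC$ is derived cyclic homology over $\mathbb Z$. In particular, for each $S$, every arrow of the zigzag has kernel and cokernel of bounded exponent on $\pi_3$.

These bounds are uniform on $\mathcal C$. Indeed, $B$ and all the $A_r$ are retracts of the single ring
$$B[x_1,x_2,\dots]/(x_r^2-p^rx_r,\ \ x_rx_s\text{ for }r\ne s),$$
which is integral over $B$ and hence henselian along $(p)$. The only other object of $\mathcal C$ is $B_0$.

Reversing arrows where necessary, we obtain a uniform isogeny $\sigma\colon K_3(S;\mathbb Z_p)\to HC_2(S,(p);\mathbb Z_p)$. Define $\ell_S$ to be $\sigma\rho_S$ followed by
$$HC_2(S,(p);\mathbb Z_p)\to HC_2(S;\mathbb Z_p)\to HC_0(S;\mathbb Z_p)=S,$$
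where the second arrow is Connes' periodicity map.

Take $S=B$. The cokernel of the first arrow embeds in $HC_2(k;\mathbb Z_p)$. This group is killed by $p^2$, by the exact sequence $HH_2\to HC_2\to HC_0$ for $k$. The second arrow is onto, because $\Omega^1_B/p=\Omega^1_k=0$ implies $HH_1(B;\mathbb Z_p)=0$. Thus the cokernel of $\ell_B$ has bounded exponent. ∎

Now fix $r>c$ and put $A=A_r$. By pro-excision [M2, §1], the square
$$\begin{array}{ccc}K(A)&\longrightarrow&K(B\times B)\\ \downarrow&&\downarrow\\ K^{\rm top}(A)&\longrightarrow&K^{\rm top}(B\times B)\end{array}$$
is homotopy cartesian. It gives an exact sequence
$$K_3^{\rm top}(A)\oplus K_3(B)^2\xrightarrow{\ \alpha\ }K_3^{\rm top}(B)^2\longrightarrow K_2(A)\longrightarrow K_2^{\rm top}(A)\oplus K_2(B)^2.$$
Define
$$\Delta\colon K_3^{\rm top}(B)^2\to B/(B_0+p^rB),\qquad\Delta(\beta_1,\beta_2)=\ell_B(\beta_1)-\ell_B(\beta_2).$$

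The two projections $A\to B$ agree modulo $p^r$. By naturality of $\ell$, the map $\Delta$ therefore kills the image of $K_3^{\rm top}(A)$. By Lemma 5 and naturality for $B_0\to B$, it also kills the image of $K_3(B)^2$. Hence $\Delta\alpha=0$.

On the other hand, take $a\in k\setminus k_0$. The element $p^c[a]$ lies in the image of $\ell_B$. It does not lie in $B_0+p^rB$, because its Witt coordinate in position $c<r$ is $a^{p^c}\notin k_0$. So $\Delta\neq0$.

Therefore $\alpha$ is not surjective, and some nonzero element of $K_2(A)$ vanishes in both $K_2^{\rm top}(A)$ and $K_2(B\times B)$. It then vanishes in $K_2(Q)$ as well. ∎
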